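\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newcommand{\LL}{\mathrm{L}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\leW}{\le_{\mathrm{W}}}
\newcommand{\VLPR}{\text{``}V=\LL(\wp(\RR))\text{''}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{Q}[defn]{Question}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}
\newtheorem*{introA}{Theorem~\ref{thm:Theta}}
\newtheorem*{introB}{Theorem~\ref{thm:reals}}
\newtheorem*{introC}{Theorem~\ref{thm:subset}}

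\begin{document}

\title{Elementary proofs on forcing and AD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give elementary proofs of the three main theorems of Ikegami and Trang~\cite{IT}, each from weaker hypotheses. We show that under $\ZF+\AD+\VLPR$, the axiom $\AD$ fails in every generic extension with a larger $\Theta$. We also show in $\ZF$, by a single game, that $\AD$ fails after any non-trivial forcing which is a surjective image of $\RR$. Finally, we show that under $\ZF+\AD+\VLPR$ with $\Theta$ regular, the poset $\Add(\Theta,1)$ of $\HOD$ preserves $\AD$. The proofs use no $\AD^+$, no Vop\v{e}nka algebras, and no sharps.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about which generic extensions satisfy the Axiom of Determinacy ($\AD$). Ikegami and Trang~\cite{IT} proved three main theorems on this question. They concern forcings which increase $\Theta$, forcings on the reals, and forcings which add a subset of $\Theta$. As far as we know, their proofs are the only ones in the literature. We derive all three theorems directly from classical consequences of $\AD$, which are listed in Section~\ref{sec:basic}.

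The first theorem is \cite[Theorem~3.1]{IT}, with $\AD$ in place of $\AD^+$:

\begin{introA}
Assume $\ZF+\AD+\VLPR$. If $V[G]$ is a generic extension with $\Theta^V<\Theta^{V[G]}$, then $V[G]$ does not satisfy $\AD$.
\end{introA}

The proof in \cite{IT} quotes Woodin's analysis of $\HOD$ under $\AD^+$ and applies the theory of sharps. Ours takes more lines than that deduction, but needs neither tool. It is Scott's argument~\cite{Scott} that $\LL$ has no measurable cardinal, carried out for $\LL(\wp(\RR))$. The last step is the definability argument of Suzuki~\cite{Suzuki}; see also \cite{HKP}. Obtaining \L o\'s's theorem from choice on a set of measure one is a known device; see Spector~\cite{Spector}.

We next consider forcings on the reals. Chan and Jackson~\cite[Theorem~5.5]{CJ} showed that they destroy $\AD$ when $\Theta$ is regular, and \cite[Theorem~4.1]{IT} removed the regularity assumption. Both results assume $\AD$ in the ground model, which turns out to be unnecessary:

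\begin{introB}
Assume $\ZF$. If a non-trivial poset $\PP$ is a surjective image of $\RR$, then no $\PP$-generic extension of $V$ satisfies $\AD$.
\end{introB}

The main case of the proof in \cite{IT} is a reduction to the theorem of Chan and Jackson. That theorem in turn rests on the preservation of $\Theta$, on partition properties of the stable ordinals of the models $\LL(A,\RR)$, and on finding ground model clubs inside generic ones. We replace all of this by one game, whose ordinal codes are defined from the forcing relation so that the required boundedness holds by definition.

Several ideas here are borrowed. The rule that the first bad code loses comes from the games of Solovay and Martin; see \cite[Section~28]{Kanamori}. Testing a sequence for membership in $V$, and recovering a real from a subsequence of a ground model sequence, is the idea of \cite[Lemma~2.10]{CJ}. The division according to whether $\RR^V$ stays uncountable, with its use of a perfect set, is from \cite{IT}. The closing application of Wadge's Lemma is a variant of one in \cite[Section~4]{CJ}.

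The third theorem is a positive one. Woodin (see \cite[Section~3]{Kechris}) and Cunningham~\cite{Cunningham} added new sets of ordinals to $\LL(\RR)$ while keeping $\AD$, using Cohen posets of $\HOD$ at cardinals above $\Theta$. Answering a question of Cunningham, \cite[Theorem~5.1]{IT} does this at $\Theta$, assuming $\AD^+$. Again $\AD$ is enough:

\begin{introC}
Assume $\ZF+\AD+\VLPR$ and let $\Theta$ be regular. Then there is a poset on $\Theta$ such that each of its generic extensions has a new subset of $\Theta^V$, has no new reals or sets of reals, and satisfies $\AD$.
\end{introC}

The proof in \cite{IT} is the longest of the three. It has two cases, according to whether $\AD_{\RR}$ holds, and uses Woodin's structure theory for $\AD^+$, homogeneous trees, Vop\v{e}nka algebras, and three condensation arguments. Ours has no cases and consists of one recursion of length $\Theta$. The recursion follows the pattern of Easton's lemma \cite[Lemma~15.19]{Jech}, a form of which is also used in \cite{IT}. What makes it work directly in $V$ is Lemma~\ref{lem:small}: every set belongs to an ordinal definable set which is a surjective image of $\RR$.

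\section{Basic definitions and classical theorems}\label{sec:basic}

We work in $\ZF$ and never assume $\DC$ or $\DC_{\RR}$. We write $\RR$ for $\omega^\omega$, and we identify strategies in games on $\omega$, as well as pairs of reals, with reals. A strategy includes the name of the player who owns it. A poset is \emph{non-trivial} if every condition has two incompatible extensions; a generic filter on such a poset is never in $V$. We write $A\leW B$ if $A$ is a continuous preimage of $B$, and $\OD$ stands for ``ordinal definable''.

\begin{defn}
A set is \emph{small} if it is empty or a surjective image of $\RR$. The least ordinal which is not small is $\Theta$.
\end{defn}

Subsets, images, and finite products of small sets are small. A wellordering of a small set has order type less than $\Theta$. By Cantor's theorem, $\wp(\RR)$ is not small. Since continuous functions are coded by reals, $\{A\mid A\leW B\}$ is small for every $B\subseteq\RR$.

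The next theorem contains everything that we quote about determinacy.

\begin{thm}\label{thm:classical}
Assume $\ZF+\AD$.
\begin{enumerate}
\item Every countable family of nonempty sets of reals has a choice function.
\item (Davis) Every uncountable set of reals contains a copy of $2^\omega$.
\item (Wadge's Lemma) If $A,B\subseteq\RR$, then $A\leW B$ or $B\leW\RR\setminus A$.
\item (Moschovakis) If $\gamma<\Theta$, then $\wp(\gamma)$ is small.
\item (Moschovakis) The measurable cardinals are cofinal in $\Theta$.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[Section~27]{Kanamori} for (1) and (2), \cite[Lemma~2.1]{VanWesep} for (3), and \cite[28.15]{Kanamori} for (4). For (5) without dependent choice, strong partition cardinals are cofinal in $\Theta$ by \cite{Larson}, and they are measurable by \cite[28.10]{Kanamori}.
\end{proof}

If $V=\LL(\wp(\RR))$, the construction of $\LL(\wp(\RR))$ gives a surjection
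\[
\Phi\colon\Ord\times\wp(\RR)\to V
\]
which is definable without parameters. The following lemma serves in Sections~\ref{sec:Theta} and~\ref{sec:subset}. Its first part is the familiar stratification by Wadge rank, arranged so that the wellfoundedness of $\leW$ is not needed.

\begin{lem}\label{lem:small}
Assume $\ZF+\AD+\VLPR$.
\begin{enumerate}
\item There is an $\OD$ sequence $(S_\gamma\mid\gamma<\Theta)$ of small sets whose union is $\wp(\RR)$.
\item Every set is an element of a small $\OD$ set.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $S_\gamma$ consist of those $A\subseteq\RR$ such that no prewellordering of $\RR$ of length $\gamma+1$ is $\leW A$. If $E$ is one such prewellordering, then $A\leW\RR\setminus E$ for all $A\in S_\gamma$ by Wadge's Lemma. So $S_\gamma$ is small. For any $A\subseteq\RR$, the lengths of the prewellorderings $E\leW A$ form a small set. This set omits $\gamma+1$ for some $\gamma<\Theta$, and then $A\in S_\gamma$.

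For (2), write the given set as $\Phi(\xi,A)$ with $A\in S_\gamma$, and take $\{\Phi(\xi,B)\mid B\in S_\gamma\}$.
\end{proof}

\section{On forcings which make $\Theta$ larger}\label{sec:Theta}

The goal of this section is the following:

\begin{thm}\label{thm:Theta}
Assume $\ZF+\AD+\VLPR$. If $V[G]$ is a generic extension with $\Theta^V<\Theta^{V[G]}$, then $V[G]$ does not satisfy $\AD$.
\end{thm}

\begin{proof}
Throughout, $\RR$, $\wp(\RR)$, $\Theta$, ``small'', and ``$\OD$'' refer to $V$. By Theorem~\ref{thm:classical}(5), it suffices to show that no ordinal above $\Theta$ is measurable in any generic extension.

Suppose otherwise, and let $\kappa>\Theta$ be least such that some condition in some poset forces $\kappa$ to be measurable. Note that $\kappa$ is definable in $V$ without parameters. Pass to a generic extension $V[H]$ with a $\kappa$-complete nonprincipal ultrafilter $\mu$ on $\kappa$, and write ``a.e.''\ for ``on a set in $\mu$''. Every function from $\kappa$ to $\Theta$ is constant a.e.

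\begin{claim}\label{claim:ae}
\leavevmode
\begin{enumerate}
\item Every $f\colon\kappa\to\wp(\RR)$ in $V$ is constant a.e.
\item If $(Y_\alpha\mid\alpha<\kappa)\in V$ is a sequence of nonempty sets, then there is an $f\in V$ with $f(\alpha)\in Y_\alpha$ a.e.
\item Every $f\colon\kappa\to\Ord$ in $V$ agrees a.e.\ with an $\OD$ function.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:ae}]
For (1), the least $\gamma$ with $f(\alpha)\in S_\gamma$ is constant a.e. For this $\gamma$, the set $S_\gamma\cap f[\kappa]$ is small and wellorderable, so it has size less than $\Theta$. Hence $f$ is constant a.e.

For (2), let $T_\alpha=\{A\subseteq\RR\mid\exists\xi\ \Phi(\xi,A)\in Y_\alpha\}$. The least $\gamma$ with $T_\alpha\cap S_\gamma\neq\emptyset$ is constant a.e. For this $\gamma$, fix a surjection $\pi\colon\RR\to S_\gamma$ in $V$. By (1), the set $\pi^{-1}[T_\alpha]$ is constant a.e., so a single $A$ belongs to $T_\alpha$ a.e. Whenever $A\in T_\alpha$, let $f(\alpha)=\Phi(\xi,A)$ for the least $\xi$ which puts this value in $Y_\alpha$.

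For (3), Lemma~\ref{lem:small} gives a small $\OD$ set $F$ of functions from $\kappa$ to $\Ord$ with $f\in F$. Each $F_\alpha=\{g(\alpha)\mid g\in F\}$ is small, so it has order type less than $\Theta$. Hence there is a $\xi<\Theta$ such that $f(\alpha)$ is the $\xi$-th element of $F_\alpha$ a.e. The function sending $\alpha$ to the $\xi$-th element of $F_\alpha$, or to $0$ if there is none, is $\OD$.
\end{proof}

In $V[H]$, form the ultrapower of $V$ by $\mu$ using the functions in $V$. \L o\'s's theorem holds by (2), applied to the sets of witnesses of least rank. The ordinals of the ultrapower are wellordered. Otherwise, by (3), we could choose least $\OD$ representatives to obtain a descending $\omega$-sequence, contrary to the countable completeness of $\mu$. By considering ranks, the whole ultrapower is wellfounded. So we have an elementary embedding $j\colon V\to M$ with $M$ a transitive class. Since $j(\beta)<[\id]<j(\kappa)$ for all $\beta<\kappa$, we have $j(\kappa)>\kappa$.

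The embedding fixes every real, and $\RR^M=\RR$ by (1) applied to singletons. So $j$ fixes every set of reals, and $\wp(\RR)^M=\wp(\RR)$ by (1) again. As $M$ satisfies $\VLPR$, it follows that $M=V$. But $\kappa$ is definable in $V$ without parameters, so $j(\kappa)=\kappa$, a contradiction.
\end{proof}

\section{On forcings which are images of the reals}\label{sec:reals}

No determinacy is assumed in $V$ in this section. We prove:

\begin{thm}\label{thm:reals}
Assume $\ZF$. If a non-trivial poset $\PP$ is a surjective image of $\RR$, then no $\PP$-generic extension of $V$ satisfies $\AD$.
\end{thm}

The heart of the proof is the next lemma.

\begin{lem}\label{lem:game}
Assume $\ZF$. Let $G$ be $\PP$-generic over $V$, and suppose that $V[G]$ satisfies $\AD$. Let $N\in V$ be a set of $\PP$-names such that every real of $V[G]$ is $\tau^G$ for some $\tau\in N$. If $\PP\times N$ is small in $V[G]$, then $\RR^{V[G]}=\RR^V$.
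\end{lem}

\begin{proof}
Let $Y=\PP\times N\times\omega$. In $V[G]$, the set $Y$ is small, so by Theorem~\ref{thm:classical}(1) there is a surjection $d\colon\RR\to Y^\omega$. Fix a name $\dot d$ for $d$. We may assume that every condition forces $\dot d$ to be a function from the reals to $Y^\omega$.

Consider a run of a game on $\omega$ in which Player I produces a real $a$ and Player II produces a real $b$. Write $d(a)=(x_n\mid n<\omega)$ and $d(b)=(y_n\mid n<\omega)$. We call the $x_n$ the \emph{entries} of I and the $y_n$ the \emph{entries} of II. The words ``earlier'' and ``first'' refer to the list
\[
x_0,\ y_0,\ x_1,\ y_1,\ \ldots.
\]
The entries are computed only after the run is over, and $d$ need not be continuous. In the forcing language, entries are computed with $\dot d$.

In $V$, define a relation $\prec$ on $Y$ by letting $u\prec(p,\tau,k)$ if either
\begin{enumerate}
\item[(i)] $u=(p,\tau,i)$ for some $i<k$, or
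\item[(ii)] some $q\le p$ forces that $\tau$ is a strategy and that, in some run following $\tau$, the owner of $\tau$ has an entry equal to $u$ such that all earlier entries of the opponent lie in $\{(p,\tau,i)\mid i<k\}$.
\end{enumerate}
Still in $V$, let $U$ be the wellfounded part of $\prec$, and let $|u|$ be the rank of $u\in U$. Thus $v\in U$ if and only if every $u\prec v$ is in $U$, and in that case $|u|<|v|$ for all $u\prec v$.

Now consider the following game in $V[G]$. If some entry is outside $U$, then the owner of the first such entry loses. Otherwise,
\[
\text{II wins}\iff (y_n\mid n<\omega)\in(Y^\omega)^V\ \text{ and }\ |x_n|\le|y_n|\text{ for all }n.
\]
By $\AD$, one of the players has a winning strategy, and it is $\tau^G$ for some $\tau\in N$. Take $p\in G$ forcing that $\tau$ is a winning strategy in the game defined in this way from $\dot d$. Put $v_k=(p,\tau,k)$. The sequence $(v_k\mid k<\omega)$ is in $V$.

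\begin{claim}\label{claim:wf}
Every $v_k$ is in $U$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:wf}]
Suppose that $v_i\in U$ for all $i<k$, and let $u\prec v_k$. We need to see that $u\in U$. This is clear if (i) holds, so let $q\le p$ witness (ii). In the run described there, all entries of the opponent earlier than the entry $u$ are in $U$. If $u$ were outside $U$, then $q$ would force that the first entry outside $U$ in this run belongs to the owner of $\tau$. This is impossible, as $q$ forces $\tau$ to be winning.
\end{proof}

By (i), the ranks $|v_k|$ are strictly increasing. By (ii) and the forcing theorem, every run in $V[G]$ following $\tau^G$ has this property:
\begin{itemize}
\item[$(*)$] If $u$ is an entry of the owner of $\tau^G$ and all earlier entries of the opponent lie in $\{v_i\mid i<k\}$, then $u\prec v_k$. In particular, $u\in U$ and $|u|<|v_k|$.
\end{itemize}

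If $\tau^G$ belonged to I, then II could play a real $b$ with $d(b)=(v_n\mid n<\omega)$. By $(*)$, all entries would be in $U$, with $|x_n|<|v_n|=|y_n|$ for all $n$, and II would win. So $\tau^G$ belongs to II.

Let $h\colon\omega\to\omega$ be any strictly increasing function in $V[G]$, and let I play a real $a$ with $d(a)=(v_{h(n)}\mid n<\omega)$ against $\tau^G$. By $(*)$, all entries are in $U$ and $|y_n|<|v_{h(n)+1}|$. Since II wins, the sequence $(y_n\mid n<\omega)$ is in $V$ and
\[
|v_{h(n)}|\le|y_n|<|v_{h(n)+1}|\qquad\text{for all }n.
\]
These inequalities define $h$ in $V$. Every real is coded by a strictly increasing function, so $\RR^{V[G]}=\RR^V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reals}]
Let $\pi\colon\RR^V\to\PP$ be a surjection in $V$, let $G$ be $\PP$-generic over $V$, and suppose that $V[G]$ satisfies $\AD$. The sets $\RR^V$ and $\PP$ are small in $V[G]$. We first find a set $N$ as in Lemma~\ref{lem:game}.

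\begin{case}
$\RR^V$ is countable in $V[G]$.
\end{case}

Let $N$ be the power set, in $V$, of $\{\check s\mid s\in\omega\times\omega\}\times\PP$. Every real of $V[G]$ has a name in $N$. In $V[G]$, the set $N$ is a family of subsets of a countable set, so it is small.

\begin{case}
$\RR^V$ is uncountable in $V[G]$.
\end{case}

By Theorem~\ref{thm:classical}(2), there is a surjection $e\colon\RR^V\to\RR^{V[G]}$ in $V[G]$. Fix a name $\dot e$ for it, and let $N$ consist of the names
\[
\{(\check s,p)\mid s\in\omega\times\omega\text{ and }p\Vdash\check s\in\dot e(\check x)\}
\]
for $x\in\RR^V$. Every real of $V[G]$ has a name in $N$, and $N$ is an image of $\RR^V$, so it is small in $V[G]$.

\medskip
In both cases, Lemma~\ref{lem:game} shows that $V$ and $V[G]$ have the same reals, and hence the same continuous functions. The set $B=\pi^{-1}[G]$ is not in $V$ because $\PP$ is non-trivial. So $B$ is not Wadge reducible to any set in $V$. By Wadge's Lemma in $V[G]$, we have $A\leW B$ for all $A\in\wp(\RR)^V$. Thus some $p_0\in G$ forces that some name $\dot f$ is a surjection from $\RR$ onto $\wp(\RR)^V$.

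In $V$, send a pair $(p,x)$ with $p\le p_0$ to the set $A$ such that $p\Vdash\dot f(\check x)=\check A$, if there is one. This maps a subset of the small set $\PP\times\RR$ onto $\wp(\RR)$, contrary to Cantor's theorem.
\end{proof}

\section{On forcings with a new subset of $\Theta$}\label{sec:subset}

It remains to prove the positive result:

\begin{thm}\label{thm:subset}
Assume $\ZF+\AD+\VLPR$ and let $\Theta$ be regular. Then there is a poset on $\Theta$ such that each of its generic extensions has a new subset of $\Theta^V$, has no new reals or sets of reals, and satisfies $\AD$.
\end{thm}

\begin{proof}
Let $\PP=\Add(\Theta,1)^{\HOD}$ be the set of all $\OD$ functions $p\colon\gamma\to2$ with $\gamma<\Theta$, where $q\le p$ if $q\supseteq p$. For each $\gamma<\Theta$, the conditions with domain $\gamma$ form a small set by Theorem~\ref{thm:classical}(4). So they have order type less than $\Theta$ in the canonical wellordering of $\OD$. Hence $\PP$ has cardinality $\Theta$, and we may copy it onto $\Theta$. As $\PP$ is non-trivial, the copy of any generic filter is a new subset of $\Theta$.

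\begin{claim}\label{claim:dist}
If $(D_x\mid x\in\RR)$ is a family of dense open subsets of $\PP$, then $\bigcap_{x\in\RR}D_x$ is dense.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:dist}]
By Lemma~\ref{lem:small}, the function $x\mapsto D_x$ belongs to a small $\OD$ set $F$, which we may take to consist of functions on $\RR$. Let $\mathcal D$ be the collection of all dense open subsets of $\PP$ of the form $g(x)$ with $g\in F$ and $x\in\RR$. Then $\mathcal D$ is small and $\OD$, and it contains every $D_x$. For $q\in\PP$, let
\[
I(q)=\{D\in\mathcal D\mid q\in D\}.
\]
Extending $q$ can only enlarge $I(q)$, and if $I(q)\neq\mathcal D$, then some extension of $q$ enlarges it strictly.

Suppose that some $p\in\PP$ has no extension $q$ with $I(q)=\mathcal D$. Define a descending sequence $(p_\alpha\mid\alpha<\Theta)$ as follows. Let $p_0=p$. Let $p_{\alpha+1}$ be the first $q\le p_\alpha$, in the canonical wellordering of $\OD$, with $I(q)\supsetneq I(p_\alpha)$. At a limit $\alpha$, let $p_\alpha=\bigcup_{\beta<\alpha}p_\beta$. This union is a condition: its domain is less than $\Theta$ because $\Theta$ is regular, and it is $\OD$ because it is definable from $\alpha$, $p$, and $\mathcal D$.

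The sets $I(p_{\alpha+1})\setminus I(p_\alpha)$ for $\alpha<\Theta$ are nonempty and pairwise disjoint. They give a surjection from a subset of $\mathcal D$ onto $\Theta$, although $\mathcal D$ is small. This contradiction shows that densely many conditions lie in every member of $\mathcal D$.
\end{proof}

Let $G$ be $\PP$-generic over $V$, and suppose that $\dot A^G\subseteq\RR^V$. Apply Claim~\ref{claim:dist} to the sets $D_x$ of conditions deciding ``$\check x\in\dot A$''. A single condition in $G$ decides all these statements, so $\dot A^G\in V$. Thus $V[G]$ has no new subsets of $\RR^V$. In particular, it has no new reals, since a real is coded by a subset of a fixed countable subset of $\RR^V$. So $V$ and $V[G]$ have the same reals and the same sets of reals, and $\AD$ holds in $V[G]$.
\end{proof}

\section{Questions}

We have not settled the two questions in \cite[Section~6]{IT}. The first asks whether a forcing can add a real and preserve $\AD$. The second asks whether Theorem~\ref{thm:subset} has an analogue for singular $\Theta$. Since Lemma~\ref{lem:game} needs no determinacy in the ground model, it suggests a stronger form of the first question:

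\begin{Q}
Assume $\ZF$, and let $V[G]$ be a set generic extension which satisfies $\AD$. Must $\RR^{V[G]}=\RR^V$?
\end{Q}

\end{document}
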